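\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\calclayout

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Bt}{\widetilde{B}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\hotimes}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\FP}{FP}
\DeclareMathOperator{\VB}{VB}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[An elementary comparison of $(\varphi,\Gamma)$-modules]
{An elementary comparison of $(\varphi,\Gamma)$-modules over relatively discrete algebras}
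\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mikami's theorem that, with coefficients in an
algebraic-affinoid algebra, the four usual families of period rings define
equivalent categories of $(\varphi,\Gamma)$-modules. Apart from three standard
facts about the period rings without coefficients, the proof uses only linear
algebra and Banach spaces. It also covers Banach coefficients, and it does not
require the coefficient algebra to be finitely generated.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection{Background}
Fix a finite extension $K/\Qp$. A $(\varphi,\Gamma_K)$-module over the Robba ring
can equally be described over a perfect period ring, over the locally analytic
vectors of that ring, or as an equivariant vector bundle on the Fargues--Fontaine
curve. This goes back to Berger, Kedlaya, Fargues--Fontaine and Porat; see
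\cite{Ber08,FF18,Por24}, and \cite[\S5.1]{EGH} for affinoid coefficients.

The categorical $p$-adic Langlands correspondence for $GL_1$ \cite{RJRC23} calls
for coefficient rings which are not Banach, such as $\Qp[T^{\pm1}]$. For this
purpose Mikami \cite{Mik24} introduced \emph{algebraic-affinoid algebras}, that
is, finitely generated relatively discrete algebras over affinoid algebras, and
he extended the comparison to them.

There are two obstacles. First, a dualizable solid module over such a ring need
not be a perfect complex, so it is unclear whether descent preserves finite
projectivity. Mikami overcomes this with a projectivity criterion for solid
complexes \cite[Theorem 1.30]{Mik24}, applied through a relative Nullstellensatz
\cite{KM25}. Second, an element close to $1$, such as $1+p^nT$, need not be
invertible, which obstructs the Tate--Sen method. Here he starts from the Banach
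case, treats integral domains by embedding them into Banach algebras, and
concludes by a d\'evissage using the vanishing of higher locally analytic vectors.

We know of no other proof. The sequel \cite{Mik26} continues to use the descent
theorem of \cite{Mik24}. The recent decompletion theorem of
Ansch\"utz--Le Bras--Rodr\'iguez Camargo--Scholze \cite[Theorem 5.1.1]{ALRS26}
is stated for Berkovich spaces, which excludes coefficients like $\Qp[T^{\pm1}]$.

\subsection{Statement of the main result}
The categories in the following theorem are recalled in
Definition \ref{def:family}.

\begin{theorem}\label{thm:main}
Let $A$ be a relatively discrete algebra over an affinoid $\Qp$-algebra $R$, or a
Banach $\Qp$-algebra. Then the base change functors
\[
\VB^{\varphi,\Gamma_K}_{B_{K,A}}\longrightarrow
\VB^{\varphi,\Gamma_K}_{B_{K,\infty,A}}\longrightarrow
\VB^{\varphi,\Gamma_K}_{\Bt_{K_\infty,A}}\longrightarrow
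\VB^{\varphi,G_K}_{\Bt_{\Kbar,A}}
\]
are equivalences. Taking $H_K$-invariants is quasi-inverse to the last one.
\end{theorem}

When $A$ is finitely generated over $R$, or Banach, this is
\cite[Theorems 3.12 and 3.35]{Mik24}. We use no result of \cite{Mik24}, and we do
not assume the theorem for affinoid $A$ or even for $A=\Qp$. What we need about
period rings is listed as (F1)--(F3) in \S\ref{subsec:rings}. These facts involve
neither coefficients nor modules, and they are also inputs to Mikami's proof.

The idea is to \emph{descend a module together with its dual}. Let $M$ be a finite
projective module over a ring $S$, and let $S_0\subset S$ be a subring admitting
an $S_0$-linear retraction. If $M$ and $M^\vee$ have generators whose pairings lie
in $S_0$, then $M$ descends to a finite projective $S_0$-module
(Lemma \ref{lem:model}). This removes the first obstacle.

It also means that we only have to find good generators, and can ignore the
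relations between them. We look for them in a Galois-stable submodule which is
finitely generated over the period ring with coefficients in $R$. This submodule
need not be projective, but it is a Banach space, so the second obstacle
disappears. For $H_K$ we find the generators by averaging, and for $\Gamma_K$ by
one application of the contraction principle.

Most of the individual steps have classical sources. The stable submodule
(Lemma \ref{lem:finite}) is due to Mikami \cite[Proposition 1.51]{Mik24}.
Averaging against elements of trace one is due to Tate \cite{Tat67}. Lemmas
\ref{lem:exist} and \ref{lem:pair} adapt the two matrix lemmas of Sen's method
\cite{Sen80}, \cite[\S3.2]{BC08} to generators instead of bases. Spreading a
module out by Frobenius is standard, as in \cite{Ber08,Mik24}. Lemma
\ref{lem:model} is a Reynolds operator argument and may well be known. Our
contribution is its use to make these steps suffice. The other results of
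\cite{Mik24}, on cohomology and on modules of rank one, are not treated here.

\subsection{Outline of the paper}
Section \ref{sec:prelim} contains the definitions and two lemmas. Section
\ref{sec:perfect} treats the last functor of Theorem \ref{thm:main}. The two
halves of Section \ref{sec:imperfect} treat the middle functor and the first one.

\subsection{Convention and notation}
Rings are commutative. Norms are ultrametric, norms on algebras are
submultiplicative with $|1|\le1$, and the norm of a matrix is the maximum of the
norms of its entries. Completed tensor products are over $\Qp$ and carry the
tensor product norm. An \emph{interval} is a closed interval in $(0,\infty)$ with
rational endpoints.

Write $C$ for the completion of $\Kbar$. Put $K_\infty=K(\mu_{p^\infty})$,
$G_K=\Gal(\Kbar/K)$, $H_K=\Gal(\Kbar/K_\infty)$ and $\Gamma_K=G_K/H_K$. Fix
$\varepsilon=(1,\zeta_p,\zeta_{p^2},\dots)\in C^\flat$. For large $n$, let
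$\gamma_n\in\Gamma_K$ be the element with cyclotomic character $\exp(p^n)$, so
that $\gamma_n\to1$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Descent of finite projective modules}
Let $S_0\subset S$ be rings and $M$ a finite projective $S$-module. An
\emph{$S_0$-model} of $M$ is a finite projective $S_0$-submodule $D\subset M$ such
that $S\otimes_{S_0}D\to M$ is bijective. A \emph{dual basis} of $M$ is a finite
family $(x_i,\ell_i)$ in $M\times M^\vee$ such that $x=\sum_i\ell_i(x)x_i$ for all
$x\in M$.

\begin{lemma}\label{lem:model}
\leavevmode
\begin{enumerate}
\item Let $(x_i,\ell_i)_{1\le i\le d}$ be a dual basis with all
$\ell_i(x_j)\in S_0$. Then
\[
\sum_i S_0x_i=\{x\in M\mid \ell_i(x)\in S_0\text{ for all }i\},
\]
and this is an $S_0$-model of $M$.
\item Suppose that there is an $S_0$-linear retraction $\rho\colon S\to S_0$. Let
$D\subset M$ and $D'\subset M^\vee$ be $S_0$-submodules which generate $M$ and
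$M^\vee$ over $S$. If $\ell(x)\in S_0$ for all $x\in D$ and $\ell\in D'$, then
$D$ is an $S_0$-model of $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The matrix $e=(\ell_i(x_j))$ is idempotent. The map $x\mapsto(\ell_i(x))_i$
identifies $M$ with $eS^d$, and both displayed sets with
$eS_0^d=eS^d\cap S_0^d$.

(2) In $\End(M)=M\otimes_SM^\vee$, write $\mathrm{id}=\sum_i s_i\,x_i\otimes\ell_i$
with $s_i\in S$, $x_i\in D$ and $\ell_i\in D'$. For $x\in D$ and $\ell\in D'$, apply
$\rho$ to the equality $\ell(x)=\sum_i s_i\,\ell(x_i)\ell_i(x)$. All the pairings
lie in $S_0$, so
\[
\ell(x)=\sum_i\rho(s_i)\,\ell(x_i)\ell_i(x).
\]
Both sides are $S$-bilinear in $(x,\ell)$, so this holds on all of
$M\times M^\vee$. Hence $(\rho(s_i)x_i,\ell_i)$ is a dual basis as in (1), and $D$
lies between the two sets displayed there.
\end{proof}

\subsection{Period rings}\label{subsec:rings}
Give $C^\flat$ the absolute value $|x|=|x^\sharp|$, where $|p|=1/p$. For a
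perfectoid subfield $F\subset C^\flat$ and an interval $I=[r,s]$, let $\Bt^I_F$ be
the completion of the ring of sums $\sum_{k\gg-\infty}p^k[x_k]$, with $x_k\in F$
bounded, for the norm
\[
\Bigl|\sum_k p^k[x_k]\Bigr|=\max_{u\in\{r,s\}}\sup_k\,p^{-k}|x_k|^u.
\]
The fields $C^\flat$ and $\widehat K_\infty^\flat$ give the rings $\Bt^I_{\Kbar}$
and $\Bt^I_{K_\infty}$. On them $G_K$ and $\Gamma_K$ respectively act continuously
by isometries. There are equivariant restriction maps for $I'\subset I$, and
equivariant isomorphisms $\varphi\colon\Bt^I_F\to\Bt^{I/p}_F$.

Fix a sufficiently small rational number $s_0>0$. For $I\subset(0,s_0]$ we have
the usual imperfect period ring $B^I_K$, a closed $\Gamma_K$-stable subalgebra of
$\Bt^I_{K_\infty}$ \cite[\S1.1]{Ber08}. For any $I$, put
\[
B^I_{K,n}=\varphi^{-n}\bigl(B_K^{I/p^n}\bigr)
\quad(n\ge0,\ I/p^n\subset(0,s_0]),
\qquad B^I_{K,\infty}=\varinjlim_nB^I_{K,n}.
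\]
The last ring is also the ring of locally analytic vectors in $\Bt^I_{K_\infty}$
(see Remark \ref{rem:la}). We use the following published facts.

\begin{itemize}
\item[(F1)] (\cite[Theorem 4.10]{Ked16}) The rings
$\Bt^I_F\langle T_1,\dots,T_k\rangle$ are noetherian.

\item[(F2)] (\cite[\S2.2]{KPX14}) For $I\subset(0,s_0]$, and compatibly with
restriction, $B^I_K$ is the ring of analytic functions on the annulus
$v_p(T)\in\kappa I$ over a finite unramified extension of $\Qp$. This extension
and the constant $\kappa>0$ depend only on $K$. Moreover
$B_K^{I/p}=\bigoplus_{i=0}^{p-1}[\varepsilon]^i\varphi(B^I_K)$.

\item[(F3)] (\cite[Proposition 1.1.12]{Ber08}, proved in \cite{Col08}) Let
$I\subset(0,s_0]$ have positive length. For all large $n$ there is a
$\Gamma_K$-equivariant $B^I_{K,n}$-linear retraction
$\rho_n\colon\Bt^I_{K_\infty}\to B^I_{K,n}$ such that $\gamma_n-1$ is bijective on
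$\Ker\rho_n$. The norms of $\rho_n$ and of $(\gamma_n-1)^{-1}|_{\Ker\rho_n}$ are
bounded independently of $n$.
\end{itemize}
Fact (F3) is part of the axioms (TS2) and (TS3) of \cite{BC08}. Our radius $u$
is the radius $(p-1)/(pu)$ of \cite{Ber08}.

\subsection{Coefficients and continuous actions}
From now on, $(R,A)$ is a pair of one of the following two types.
\begin{itemize}
\item[(a)] $R$ is an affinoid $\Qp$-algebra and $A$ is any $R$-algebra. We let
$A_\lambda$ run through the finitely generated $R$-submodules of $A$, each with a
quotient norm from some $R^d$.
\item[(b)] $R=A$ is a Banach $\Qp$-algebra. The only $A_\lambda$ is $A$ itself.
\end{itemize}
For a Banach space $E$, put
\[
E_R=E\hotimes R,\qquad E_A=\varinjlim_\lambda E\hotimes A_\lambda,
\]
and call the spaces $E\hotimes A_\lambda$ the \emph{pieces} of $E_A$. Every Banach
space over $\Qp$ is isomorphic to some $c_0(J,\Qp)$, and
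$E\hotimes c_0(J,\Qp)=c_0(J,E)$. Hence the transition maps are closed embeddings,
and $E\mapsto E_A$ preserves injections, short exact sequences and invariants
under a group. We also put $B^I_{K,\infty,A}=\varinjlim_nB^I_{K,n,A}$, whose
pieces are all the $B^I_{K,n}\hotimes A_\lambda$. A map from a profinite set to one
of these spaces is called \emph{continuous} if it is a continuous map into a
single piece.

Let $\Lambda$ be one of $\Bt^I_{\Kbar}$, $\Bt^I_{K_\infty}$, $B^I_{K,n}$ and
$B^I_{K,\infty}$. Let $G=G_K$ in the first case and $G=\Gamma_K$ otherwise.

\begin{definition}
The category $\FP^G(\Lambda_A)$ consists of the finite projective
$\Lambda_A$-modules $M$ with a semilinear $G$-action which is \emph{continuous},
meaning that $g\mapsto\ell(gx)$ is continuous for all $x\in M$ and
$\ell\in M^\vee$.
\end{definition}

Sums and products of continuous maps are continuous, and $G$ acts continuously on
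each piece. So continuity can be tested on generators, and it is preserved by
duals and base change.

\begin{remark}\label{rem:cont}
Let $\Lambda'\subset\Lambda$ be two rings of our list, with $\Lambda'$ Banach. Then
$G$ acts continuously on every $G$-stable $\Lambda'_A$-model of an object of
$\FP^G(\Lambda_A)$. Indeed, closed subspaces of Banach spaces over $\Qp$ are
complemented, and we may compose $g\mapsto\ell(gx)$ with the map induced by a
continuous projection onto $\Lambda'$.
\end{remark}

\begin{remark}
These definitions agree with the condensed ones of \cite{Mik24}. By definition, a
relatively discrete $R$-algebra is a condensed ring of the form
$\mathbf A=\underline R\otimes_{R_{\mathrm{disc}}}A$ with $(R,A)$ of type (a).
Finite presentations of the $A_\lambda$ show that
$\mathbf A=\varinjlim\underline{A_\lambda}$. In type (b), put
$\mathbf A=\underline A$. The solid tensor product commutes with colimits and
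agrees with $\hotimes$ on Banach spaces \cite[Lemma 3.13]{RJRC22}. Hence the points
of $\Lambda\otimes_{\mathbb Q_{p,\square}}\mathbf A$ over a profinite set $X$ are
the continuous maps $X\to\Lambda_A$.

Finite projective modules over this condensed ring and over $\Lambda_A$ are given
by the same idempotent matrices, regardless of the analytic ring structure. The
$X$-points of such a module are the maps $X\to M$ with continuous coordinates. By
the formula $g(\sum a_ix_i)=\sum g(a_i)g(x_i)$, a semilinear action of the
condensed group $\underline G$ is therefore the same as a continuous action in our
sense. Condensed mathematics plays no further role below.
\end{remark}

\begin{lemma}\label{lem:finite}
Suppose that $\Lambda\ne B^I_{K,\infty}$, and let $M\in\FP^G(\Lambda_A)$. Then $M$
has generators $x_1,\dots,x_d$ such that $N=\sum_i\Lambda_Rx_i$ is $G$-stable, is a
Banach module for the quotient norm from $\Lambda_R^d$, and has a continuous
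$G$-action.
\end{lemma}
\begin{proof}
View $M$ as a direct summand of $\Lambda_A^k$. In type (b), take any generators,
so that $N=M$ is closed in $\Lambda_A^k$.

In type (a), the ring $\Lambda_R$ is a quotient of a Tate algebra over $\Lambda$,
so it is noetherian by (F1) or (F2). Choose a finite generating set of $M$. The
orbit maps of its elements are continuous maps into a single
$(\Lambda\hotimes A_\lambda)^k$, which is a finitely generated Banach
$\Lambda_R$-module. The $\Lambda_R$-span $N$ of these orbits is therefore
generated by finitely many of their elements $x_i$, and it is closed
\cite[\S3.7.2--3.7.3]{BGR}.

In both cases $\Lambda_R^d\to N$ is open by the open mapping theorem. The map
$G\times\Lambda_R^d\to N$, $(g,a)\mapsto\sum g(a_i)g(x_i)$, is continuous, so the
action on $N$ is continuous.
\end{proof}

\subsection{$(\varphi,\Gamma)$-modules}

\begin{definition}\label{def:family}
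Let $B$ be $\Bt_{\Kbar}$, $\Bt_{K_\infty}$ or $B_{K,\infty}$, with group $G$. An
object of $\VB^{\varphi,G}_{B_A}$ is a family of objects $M^I\in\FP^G(B^I_A)$,
indexed by all intervals, with equivariant isomorphisms
\[
B^{I'}_A\otimes_{B^I_A}M^I\cong M^{I'}\quad(I'\subset I),\qquad
B^{I/p}_A\otimes_{\varphi,B^I_A}M^I\cong M^{I/p}.
\]
The first ones are required to be transitive and to commute with the second ones.
We write $x\mapsto x|_{I'}$ and $\Phi\colon M^I\to M^{I/p}$ for the induced maps.

The category $\VB^{\varphi,\Gamma_K}_{B_{K,A}}$ is defined in the same way, except
that each object and each morphism is only given for $I\subset(0,t]$, for some
$t\le s_0$. Morphisms which agree after shrinking $t$ are identified.
\end{definition}

\begin{remark}\label{rem:intervals}
For the first three families $\varphi$ is bijective. So an object or a morphism
given for $I\subset(0,t]$ extends uniquely to all intervals, by transport from
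$I/p^m$ with $m$ large. This defines the first functor in Theorem \ref{thm:main}.
Intervals of length zero may be omitted from the definition, since they are
contained in longer ones.
\end{remark}

\section{$(\varphi,\Gamma)$-modules over perfect period rings}\label{sec:perfect}

This section descends from $\Kbar$ to $K_\infty$, one interval at a time.

\begin{theorem}\label{thm:perfect}
For every interval $I$, base change
$\FP^{\Gamma_K}(\Bt^I_{K_\infty,A})\to\FP^{G_K}(\Bt^I_{\Kbar,A})$ is an equivalence,
with quasi-inverse $M\mapsto M^{H_K}$.
\end{theorem}

Write $\Lambda=\Bt^I_{\Kbar}$ and $H=H_K$. Choose open normal subgroups
$H=H_0\supset H_1\supset\cdots$ of $H$ with trivial intersection, and let $F_n$ be
the tilt of the completion of $\Kbar^{H_n}$. By the tilting equivalence for fields
\cite[Theorem 3.7]{Sch12}, the extension $F_n/F_0$ is Galois with group $H/H_n$,
and $\bigcup_nF_n$ is dense in $C^\flat$.

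\begin{lemma}\label{lem:trace}
Let $n\ge1$.
\begin{enumerate}
\item There is $\beta_n\in\Bt^I_{F_n}$ with
$\sum_{h\in H_{n-1}/H_n}h(\beta_n)=1$ and $|\beta_n|\le2^{2^{-n}}$.
\item There are $a_1,\dots,a_{[H:H_n]}\in\Bt^I_{F_n}$ such that the matrix
$(h(a_j))_{h\in H/H_n,\,j}$ is invertible.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $w\in W(\Ocal_{F_n})$ have nonzero reduction $w_0$ modulo $p$, and put
$u_m=[w_0^{-1/p^m}]$. Then $|u_m|\to1$ and $|u_m\varphi^{-m}(w)-1|\le|u_m|/p$. So
for large $m$, the element $\varphi^{-m}(w)$ has an inverse in $\Bt^I_{F_n}$, of
norm at most $|u_m|$.

For (1), choose $b\in\Ocal_{F_n}$ with nonzero trace to $F_{n-1}$. Take
$w=\sum_{h\in H_{n-1}/H_n}[hb]$ and $\beta_n=\varphi^{-m}([b])/\varphi^{-m}(w)$,
with $m$ large. For (2), choose a basis $(b_j)$ of $F_n/F_0$ in $\Ocal_{F_n}$. Take
$w=\det([hb_j])$ and $a_j=\varphi^{-m}([b_j])$, with $m$ large.
\end{proof}

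\begin{proposition}\label{prop:average}
Let $N$ be a Banach $\Lambda$-module with a continuous semilinear $H$-action.
\begin{enumerate}
\item The union $\bigcup_kN^{H_k}$ is dense in $N$ and is contained in the
$\Lambda$-span of $N^H$.
\item We have $\Lambda^H=\Bt^I_{K_\infty}$, and there is a continuous
$\Lambda^H$-linear retraction $\Lambda\to\Lambda^H$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $n\ge k$ and $h\in H_k$, put $\mu_k(hH_n)=h(\beta_{k+1}\cdots\beta_n)$. By Lemma
\ref{lem:trace}(1), this is a finitely additive $\Lambda$-valued measure on $H_k$,
of total mass $1$ and bounded by $2$. We can therefore integrate continuous
functions against it. For $x\in N$, set
\[
e_k(x)=\int_{H_k}h(x)\,d\mu_k(h)
=\lim_{n\to\infty}\sum_{h\in H_k/H_n}h(\beta_{k+1}\cdots\beta_n\,x).
\]
The limit of these Riemann sums does not depend on the coset representatives, so
$e_k(x)\in N^{H_k}$. Moreover $|e_k(x)-x|\le2\sup_{h\in H_k}|hx-x|$, which tends to
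$0$. This proves the density.

If $y\in N^{H_n}$, then the elements $\sum_{h\in H/H_n}h(a_j)h(y)$ lie in $N^H$. By
Lemma \ref{lem:trace}(2), $y$ is a $\Lambda$-linear combination of them. This
proves (1).

For $N=\Lambda$, the map $e_0$ is a $\Lambda^H$-linear retraction onto $\Lambda^H$
of norm at most $2$. For $x\in\Bt^I_{F_n}$, the element $e_0(x)$ is the
$H/H_n$-trace of $\beta_1\cdots\beta_nx$. This trace maps $\Bt^I_{F_n}$ into
$\Bt^I_{F_0}$, because it does so before completion, by uniqueness of Teichm\"uller
expansions. Finally $\bigcup_n\Bt^I_{F_n}$ is dense in $\Lambda$, since the
Teichm\"uller map is continuous. Hence $\Lambda^H=e_0(\Lambda)=\Bt^I_{F_0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:perfect}]
Put $S_0=\Bt^I_{K_\infty,A}$. By Proposition \ref{prop:average}(2), we have
$(\Lambda_A)^H=S_0$, and there is an $S_0$-linear retraction $\Lambda_A\to S_0$. In
particular $(\Lambda_A\otimes_{S_0}P)^H=P$ for every finite projective $S_0$-module
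$P$.

Now let $M\in\FP^{G_K}(\Lambda_A)$, and take the row $x=(x_1,\dots,x_d)$ and the
module $N$ of Lemma \ref{lem:finite}. Choose $y_i\in\bigcup_kN^{H_k}$ with
$|y_i-x_i|<1$. Then $y=x(1+E)$ for some $E\in\Mat_d(\Lambda_R)$ with $|E|<1$. Since
$1+E$ is invertible, the $y_i$ generate $M$. By Proposition \ref{prop:average}(1),
$M^H$ generates $M$.

In the same way, $(M^\vee)^H$ generates $M^\vee$. The pairing of two invariant
elements lies in $S_0$, so $M^H$ is an $S_0$-model of $M$ by Lemma
\ref{lem:model}(2). The action of $\Gamma_K=G_K/H$ on it is continuous by Remark
\ref{rem:cont}.
\end{proof}

\section{$(\varphi,\Gamma)$-modules over imperfect period rings}
\label{sec:imperfect}

\subsection{Decompletion}
This subsection descends from $\Bt_{K_\infty}$ to $B_{K,\infty}$, again one interval
at a time.

\begin{theorem}\label{thm:decompletion}
For every interval $I$ of positive length, base change
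$\FP^{\Gamma_K}(B^I_{K,\infty,A})\to\FP^{\Gamma_K}(\Bt^I_{K_\infty,A})$ is an
equivalence.
\end{theorem}

After applying a power of $\varphi$, we may assume $I\subset(0,s_0]$. Write
$\Lambda=\Bt^I_{K_\infty}$ and $\Lambda_n=B^I_{K,n}$ for $n\le\infty$. Below, $n$ is
always large enough for (F3) to apply. Put
$\sigma_n=(\gamma_n-1)^{-1}(1-\rho_n)$. There is a constant $c\ge1$, independent of
$n$, such that
\begin{equation}\label{eq:TS}
|\rho_n|,\,|\sigma_n|\le c,\qquad
\sigma_n(\gamma_n-1)=(\gamma_n-1)\sigma_n=1-\rho_n,\qquad\rho_n\sigma_n=0.
\end{equation}
We extend these operators to $\Lambda_R$ and to each piece
$\Lambda\hotimes A_\lambda$ by tensoring with the identity, and to matrices entry
by entry. Then \eqref{eq:TS} still holds, \emph{with the same constant $c$ for
every $\lambda$}. The map $\rho_n$ becomes a $\Lambda_{n,R}$-linear retraction
$\Lambda_R\to\Lambda_{n,R}$ and a $\Lambda_{n,A}$-linear retraction
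$\Lambda_A\to\Lambda_{n,A}$.

\begin{definition}
Let $M\in\FP^{\Gamma_K}(\Lambda_A)$. A row $x=(x_1,\dots,x_d)$ of elements of $M$ is
\emph{$n$-small} if $\gamma_nx=xU$ for some $U\in\Mat_d(\Lambda_{n,R})$ with
$|U-1|<1/c$ in $\Mat_d(\Lambda_R)$.
\end{definition}

Equivariant linear maps preserve $n$-small rows. So does every $g\in\Gamma_K$,
because $g$ commutes with $\gamma_n$ and is an isometry of $\Lambda_R$.

\begin{lemma}\label{lem:exist}
For all large $n$, the module $M$ is generated by an $n$-small row.
\end{lemma}
\begin{proof}
Take the row $x$ of Lemma \ref{lem:finite}. Since $\gamma_n\to1$, for all large $n$
we have $\gamma_nx=x(1+E)$ with $E\in\Mat_d(\Lambda_R)$ and $q:=c^2|E|<1$. On the
closed unit ball of $\Mat_d(\Lambda_R)$, consider the map
\[
\Psi(Y)=\sigma_n\bigl(Y\rho_n(Z)-Z\bigr),\qquad\text{where }Z=E(1+\gamma_nY).
\]
The map $Y\mapsto Z$ is bounded by $|E|$ and is $|E|$-Lipschitz. By \eqref{eq:TS},
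$\Psi$ is bounded by $q$ and is $q$-Lipschitz. So it has a fixed point $Y$, and
$|Y|<1$.

Since $\rho_n\sigma_n=0$, we have $\rho_n(Y)=0$, and hence $\rho_n(Y\rho_n(Z))=0$.
Applying $\gamma_n-1$ to $Y=\Psi(Y)$ now gives
$\gamma_nY-Y=Y\rho_n(Z)-Z+\rho_n(Z)$, that is,
\[
(1+E)(1+\gamma_nY)=(1+Y)(1+\rho_n(Z)).
\]
Thus $y=x(1+Y)$ satisfies $\gamma_ny=y(1+\rho_n(Z))$, with
$|\rho_n(Z)|\le c|E|<1/c$. It generates $M$ because $1+Y$ is invertible.
\end{proof}

\begin{lemma}\label{lem:pair}
If $x$ and $\ell$ are $n$-small rows in $M$ and $M^\vee$ respectively, then all
$\ell_i(x_j)$ lie in $\Lambda_{n,A}$.
\end{lemma}
\begin{proof}
Write $\gamma_nx=xU$ and $\gamma_n\ell=\ell V$ as in the definition. The matrix
$X=(\ell_i(x_j))$ has entries in some piece $\Lambda\hotimes A_\lambda$, and
$\gamma_nX=V^{\mathsf T}XU$. Since $\rho_n$ is equivariant and
$\Lambda_{n,R}$-linear, $Y=X-\rho_n(X)$ satisfies the same equation. As
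$\rho_n(Y)=0$, we get
\[
|Y|=|\sigma_n(\gamma_nY-Y)|\le c\,|V^{\mathsf T}YU-Y|
\le c\max(|U-1|,|V-1|)\,|Y|.
\]
The last coefficient is less than $1$, so $Y=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decompletion}]
We begin with essential surjectivity. Let $M\in\FP^{\Gamma_K}(\Lambda_A)$. By Lemma
\ref{lem:exist}, for some $n$ the modules $M$ and $M^\vee$ are generated by
$n$-small rows $x$ and $\ell$. Let $D$ be the $\Lambda_{n,A}$-span of the $gx_j$ for
$g\in\Gamma_K$, and let $D'$ be that of the $\ell_i$. By Lemmas \ref{lem:pair} and
\ref{lem:model}(2), $D$ is a $\Lambda_{n,A}$-model of $M$. It is $\Gamma_K$-stable,
and the action is continuous by Remark \ref{rem:cont}. Its base change to
$\Lambda_{\infty,A}$ is the required object.

For full faithfulness, let $P,Q\in\FP^{\Gamma_K}(\Lambda_{\infty,A})$. They embed
into their base changes, so it suffices to show that every equivariant linear map
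$f\colon\Lambda_A\otimes P\to\Lambda_A\otimes Q$ sends $P$ into $Q$.

Choose a dual basis $(x_i,\ell_i)$ of $P$. By continuity, there is one $m$ such that
$\ell_i(gx_j)\in\Lambda_{m,A}$ for all $g,i,j$. By Lemma \ref{lem:model}(1), $P$ has
a $\Gamma_K$-stable $\Lambda_{m,A}$-model. Lemma \ref{lem:finite}, applied to this
model, gives a generating row of $P$ which is $n$-small for all large $n$. The same
holds for $Q^\vee$. Since $f$ preserves $n$-small rows, Lemma \ref{lem:pair} gives
$\ell(f(P))\subset\Lambda_{\infty,A}$ for all $\ell\in Q^\vee$. Expanding in a dual
basis of $Q$, we obtain $f(P)\subset Q$.
\end{proof}

\begin{remark}\label{rem:la}
Although Theorem \ref{thm:main} does not need it, we can check that $P$ is the set
of locally analytic vectors of $M=\Lambda_A\otimes P$, as in
\cite[Theorem 4.4]{Ber16} and \cite{Por24,Mik24}. Here $x$ is locally analytic if
each $g\mapsto\ell(gx)$ is a locally analytic map into a piece.

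Since $\Lambda_m$ is affinoid, $\gamma_n\to1$ in operator norm on $\Lambda_m$. The
same then holds on $\Lambda_m\hotimes A_\lambda$, and on the module $N$ of Lemma
\ref{lem:finite} attached to a stable $\Lambda_{m,A}$-model of $P$. The binomial
series shows that all elements of $P$, and likewise of $P^\vee$, are locally
analytic.

Conversely, let $a\in\Lambda\hotimes A_\lambda$ be locally analytic. For large $n$,
Taylor expansion gives $c^j|(\gamma_n-1)^ja|\to0$ as $j\to\infty$. Since
$(1-\rho_n)a=\sigma_n^j(\gamma_n-1)^ja$ for all $j\ge1$, we get
$a\in\Lambda_{n,A}$. Taking $a=\ell(x)$ with $\ell\in P^\vee$ shows that every
locally analytic $x\in M$ lies in $P$.
\end{remark}

\subsection{Deperfection}
The remaining step is algebraic, and it is the only one that uses $\Phi$.

\begin{theorem}\label{thm:deperfection}
Base change
$\VB^{\varphi,\Gamma_K}_{B_{K,A}}\to\VB^{\varphi,\Gamma_K}_{B_{K,\infty,A}}$ is an
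equivalence.
\end{theorem}

For $I\subset(0,s_0]$ and $n\le\infty$, write $S^I_n=B^I_{K,n,A}$ and $S^I=S^I_0$.
By definition and by (F2),
\begin{equation}\label{eq:basis}
\varphi^m(S^I_n)\subset S^{I/p^m}\quad(m\ge n),\qquad
S^I_\infty=\bigoplus_{a\in\Zbb[1/p]\cap[0,1)}[\varepsilon^a]\,S^I.
\end{equation}
Laurent expansions show that the restriction maps of the rings $B^I_{K,n}$ are
injective, and that
\[
0\to B_{K,n}^{I\cup I'}\to B_{K,n}^{I}\oplus B_{K,n}^{I'}\to B_{K,n}^{I\cap I'}\to0
\]
is exact when $I\cap I'\neq\emptyset$. Both properties pass to $S^I_\infty$, and
then to finite projective modules. So for
$M\in\VB^{\varphi,\Gamma_K}_{B_{K,\infty,A}}$, restriction is injective, and sections
which agree on an overlap glue.

If $D$ is an $S^I$-model of $M^I$, then by \eqref{eq:basis} each $x\in M^I$ has a
unique finite \emph{expansion}
\[
x=\sum_a[\varepsilon^a]\,x^{(a)},\qquad x^{(a)}\in D.
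\]
For $I'\subset I$, it restricts to the expansion of $x|_{I'}$ with respect to the
model $D|_{I'}=S^{I'}\otimes_{S^I}D$.

\begin{proof}[Proof of Theorem \ref{thm:deperfection}]
Take a rational number $t\le s_0$ such that the objects under consideration are
defined on $(0,t]$, and put $J_m=[t/p^{m+1},t/p^m]$.

We first prove full faithfulness. Let $D,E\in\VB^{\varphi,\Gamma_K}_{B_{K,A}}$, and
let $f$ be a morphism between their base changes. It suffices to show
$f(D^I)\subset E^I$ for all $I$ close to $0$. Since $D^{J_0}$ is finitely generated,
$f(D^{J_0})\subset S_n^{J_0}E^{J_0}$ for some $n$. Applying $\Phi^m$ gives
$f(D^{J_m})\subset E^{J_m}$ for all $m\ge n$. Any interval $I\subset(0,t/p^n]$ meets
such a $J_m$. For $x\in D^I$ and $a\ne0$, the coefficient $f(x)^{(a)}\in E^I$
vanishes on $I\cap J_m$, and hence is zero. Thus $f(x)\in E^I$.

For essential surjectivity, let $M\in\VB^{\varphi,\Gamma_K}_{B_{K,\infty,A}}$, and
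choose a dual basis $(x_i,\ell_i)$ of $M^{J_0}$. Put
$\Phi\ell=\varphi\circ\ell\circ\Phi^{-1}$, so that $(\Phi^mx_i,\Phi^m\ell_i)$ is a
dual basis of $M^{J_m}$. By continuity of the action, there is an $n$ such that
\[
\ell_i(gx_j)\in S_n^{J_0}\quad(g\in\Gamma_K),\qquad
\ell_i(\Phi x_j),\ (\Phi\ell_i)(x_j)\in S_n^{J_0\cap J_1}
\]
for all $i,j$. Apply $\varphi^m$ with $m\ge n$, and use \eqref{eq:basis} and Lemma
\ref{lem:model}(1). The first condition shows that
$D_m=\sum_iS^{J_m}\Phi^mx_i$ is a $\Gamma_K$-stable $S^{J_m}$-model of $M^{J_m}$. The
second shows that $D_m$ and $D_{m+1}$ have the same restriction to
$J_m\cap J_{m+1}$.

An interval $I\subset(0,t/p^n]$ is covered by the finite chain of nonempty
intervals $I_m=I\cap J_m$ with $m\ge n$. Define
\[
D^I=\{x\in M^I\mid x|_{I_m}\in D_m|_{I_m}\text{ for all these }m\}.
\]
For $x\in M^I$, the expansions of the $x|_{I_m}$ agree on overlaps, by uniqueness.
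So their coefficients glue to elements of $D^I$, and
\[
M^I=\bigoplus_a[\varepsilon^a]D^I=S^I_\infty\otimes_{S^I}D^I.
\]
The ordinary ring map $S^I\to S^I_\infty$ is faithfully flat by \eqref{eq:basis}.
Hence $D^I$ is finite projective \cite[Tag 03C4]{SP}. It is $\Gamma_K$-stable, and
the action is continuous by Remark \ref{rem:cont}.

Restriction sends $D^I$ into $D^{I'}$. Also $\Phi(D^I)\subset D^{I/p}$, because
$\Phi(D_m)\subset D_{m+1}$ and $(I/p)\cap J_n\subset J_{n+1}$. The linearizations of
these maps are isomorphisms after a faithfully flat base change, so they are
isomorphisms. Thus $\{D^I\}$ is an object of $\VB^{\varphi,\Gamma_K}_{B_{K,A}}$ whose
base change is $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first functor is an equivalence by Theorem \ref{thm:deperfection}. For the other
two, it suffices by Remark \ref{rem:intervals} to consider intervals of positive
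length. Theorems \ref{thm:decompletion} and \ref{thm:perfect} descend each $M^I$. By
the full faithfulness in those theorems, the restriction and Frobenius isomorphisms
descend uniquely and keep their compatibilities, and morphisms of families descend
uniquely as well. The description of the last quasi-inverse is part of Theorem
\ref{thm:perfect}.
\end{proof}

\end{document}
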